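\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{The weak-coupling limit of open quantum systems in baths with long-range correlations}
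\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the weak-coupling limit of a finite-dimensional quantum system interacting with Gaussian baths whose correlation functions are not integrable. This covers sub-Ohmic baths at positive temperature and noise of $1/f$ type, which lie outside Davies' theorem and its later refinements. No decay rate is imposed on the correlations, the system Hamiltonian may be degenerate, and the coupling operators need not commute. The reduced dynamics splits into two factors. The first is the mean of a random rotation, which for power-law spectra is driven by fractional Brownian motions and is much faster than the relaxation. The second is a Markovian relaxation, generated by the finite part of the Davies generator compressed to the states that the rotation leaves invariant. If this generator is ergodic, the approximation is uniform over all times. In particular, the Davies equation is valid for all times for the unbiased sub-Ohmic spin-boson model, whereas no semigroup approximates the biased model uniformly. The proof compensates the zero-frequency part of the noise by a change of frame and treats the other frequencies with a corrector.
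\end{abstract}

\section{Introduction}

Superconducting qubits, quantum dots and many other few-level devices are exposed to noise whose power spectrum diverges at low frequency, typically as
\begin{equation}\label{eq:power}
S(u)\propto |u|^{\gamma-1},\qquad \gamma\in(0,1).
\end{equation}
One speaks of noise of $1/f$ type \cite{paladino}, or of a sub-Ohmic bath when the noise comes from thermal bosons \cite{leggett}. The corresponding correlation function $C(t)$ decays like $t^{-\gamma}$ and is not integrable.

The usual description of a system coupled to a bath with small strength $\lambda$ is a Markovian master equation. Davies \cite{davies} justified it on times of order $\lambda^{-2}$, for correlations slightly better than integrable. Integrability alone is enough \cite{dd}, and De Roeck and Kupiainen \cite{dk} control the long-time behavior under this hypothesis. Merkli \cite{merkli} proved a time-uniform error bound for correlations decaying like $t^{-4}$, in the Ohmic and super-Ohmic regimes, and stressed the question of how much decay the Markov approximation needs. The explicit bounds of \cite{nr,im,an} involve $\int|C|$ and a bath correlation time. To our knowledge, apart from exactly solvable pure dephasing models \cite{palma}, every rigorous derivation assumes
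\begin{equation}\label{eq:int}
\int_0^\infty|C(t)|\,dt<\infty .
\end{equation}
Under \eqref{eq:power} the dephasing rate in the Davies generator, which is proportional to $S(0)$, is infinite. For a qubit, the standard recipe is to keep the golden rule for the transitions and to multiply the coherence by a non-exponential factor \cite{ithier,paladino}. This recipe is heuristic. Perturbation theory does not obviously support it, since infrared divergences reappear at fourth order for sub-Ohmic baths \cite{crowder}.

The purpose of this paper is to identify and prove the weak-coupling limit without \eqref{eq:int}, for an arbitrary finite-dimensional system. In the interaction picture, we obtain
\[
\rho(t)\approx D_\lambda(t)\,e^{\lambda^2t\,P\calL P}\rho(0).
\]
Here $\calL$ is the Davies generator without its divergent terms, $D_\lambda(t)$ is the mean of a random rotation, and $P$ is the projection onto the matrices that this rotation leaves invariant. Under \eqref{eq:power}, $D_\lambda$ passes from the identity to $P$ on the time scale $\lambda^{-2/(2-\gamma)}\ll\lambda^{-2}$. The result proves the qubit recipe. It also shows that for degenerate systems the divergent terms change the relaxation rates, so that they cannot just be discarded.

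The guiding idea comes from Gomez's analysis of wave-fronts in randomly layered media with long-range correlations \cite{gomez}, which builds on \cite{gs}. There, the slow decay is harmful only at frequency zero, where it creates a large random phase. That phase is removed by observing the wave in a random frame. The remaining terms oscillate, so the correctors of the perturbed test function method \cite{kushner} stay bounded, and the pulse deformation is deterministic. We use the same scheme, with Bohr frequencies in place of the wave frequency.

Two further difficulties appear. First, the noise is operator-valued. We use the fact that the commutator of the field remains integrable when its correlation function does not, and write the bath as a short-range quantum bath plus an independent classical noise. Representing part of a bath by classical noise is a familiar device in numerical work \cite{sm}. Second, the random phase becomes a path in a non-commutative group, and there is no formula for its law. We show that it equidistributes by extracting from the singularity at zero an arbitrarily strong short-range noise.

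Section \ref{sec:model} sets up the model, and Section \ref{sec:main} states and discusses the results. The random rotation is studied in Section \ref{sec:rot}. Section \ref{sec:dec} decomposes the bath, and Section \ref{sec:comp} states a limit theorem for a fixed realization of the classical noise. The three theorems are proved in Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3}.

\section{The open system model}\label{sec:model}

We introduce in turn the dynamics, the assumptions on the baths, and the limit to be taken.

\subsection{Evolution equation}

The system has state space $\C^d$ and Hamiltonian $H$. It is coupled to $n$ independent baths through Hermitian matrices $A_1,\dots,A_n$. Let $\Pi_E$ be the spectral projections of $H$, and let $\calE$ be the set of Bohr frequencies, that is, of differences of eigenvalues. Then
\[
A_j(t):=e^{itH}A_je^{-itH}=\sum_{\eps\in\calE}e^{-i\eps t}A_{j,\eps},\qquad
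A_{j,\eps}:=\sum_{E'-E=\eps}\Pi_EA_j\Pi_{E'}=A_{j,-\eps}^* .
\]
Bath $j$ is specified by a nonnegative power spectrum $S_j\in L^1(\R)$, or by its correlation function
\[
C_j(t):=\int_\R S_j(u)e^{-iut}\,du .
\]
Let $\mathcal F$ be the bosonic Fock space over $L^2(\R,\C^n)$, with vacuum $\Omega$, number operator $\mathsf N$, and $[a(f),a^*(g)]=\langle f,g\rangle$. Inner products are antilinear in the first argument. With $(\mathbf e_j)$ the canonical basis of $\C^n$, the fields are
\[
\phi_j(t):=a(f_{j,t})+a^*(f_{j,t}),\qquad f_{j,t}(u):=e^{iut}\sqrt{S_j(u)}\,\mathbf e_j .
\]
Their vacuum moments obey Wick's rule, with $\langle\Omega,\phi_j(t)\phi_{j'}(s)\Omega\rangle=\delta_{jj'}C_j(t-s)$. In the interaction picture the propagator on $\C^d\otimes\mathcal F$ solves
\begin{equation}\label{eq:U}
i\partial_tU(t,s)=\lambda\sum_{j=1}^nA_j(t)\phi_j(t)\,U(t,s),\qquad U(s,s)=1 .
\end{equation}
The operators $\phi_j(t)(\mathsf N+1)^{-1/2}$ are uniformly bounded. As usual, the Dyson series therefore converges on $\mathcal D:=\bigcap_{c>0}\operatorname{Dom}(e^{c\mathsf N})$ and defines unitary operators that preserve $\mathcal D$. All computations with fields are made on $\mathcal D$. The object of interest is the reduced dynamics
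\[
\Lambda_\lambda(t)\rho:=\tr_{\mathcal F}\big[U(t,0)\,(\rho\otimes|\Omega\rangle\langle\Omega|)\,U(t,0)^*\big].
\]
The state in the Schr\"odinger picture is $e^{-itH}(\Lambda_\lambda(t)\rho)e^{itH}$.

\subsection{The bath fluctuations}

Let $\mathbb A$ be the algebra of Fourier transforms of integrable functions. Bath $j$ is called \emph{short-range} if $C_j\in L^1$, or equivalently $S_j\in\mathbb A$. It is called \emph{long-range} if
\begin{itemize}
\item[(L1)] $S_j(u)\to\infty$ as $u\to0$;
\item[(L2)] $(1-\kappa)S_j\in\mathbb A$ for every $\kappa\in C_c^\infty(\R)$ equal to $1$ near $0$;
\item[(L3)] $\Im C_j\in L^1$.
\end{itemize}
Throughout the paper each bath is of one of these two types, and $I$ denotes the set of long-range baths. Condition (L2) says that the only singularity is at frequency zero. Condition (L3) concerns the commutator $[\phi_j(t),\phi_j(0)]=2i\Im C_j(t)$. It is automatic for classical noise, that is, for even $S_j$. No decay rate is required of $\Re C_j$.

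The main example is a free Bose field at inverse temperature $\beta\in(0,\infty)$ with spectral density $J$. Written in the Araki--Woods representation \cite{jp}, it has
\begin{equation}\label{eq:thermal}
S(u)=\frac{J(|u|)}{|1-e^{-\beta u}|},\qquad \Im C(t)=-\int_0^\infty J(\omega)\sin(\omega t)\,d\omega .
\end{equation}
For the standard family $J(\omega)=\omega^\gamma e^{-\omega/\omega_c}$, we have $\Im C(t)=O(t^{-1-\gamma})$, and $S$ is smooth and rapidly decreasing away from $0$. The bath is short-range for $\gamma\geq1$. For $\gamma\in(0,1)$ it is long-range, with $S(u)\sim|u|^{\gamma-1}/\beta$. Every exponent $\gamma>0$ is thus admissible.

\subsection{The scaling regime}

We fix $H$, $A_j$ and $S_j$, and let $\lambda\in(0,1]$ tend to $0$. Transitions between energy levels take a time of order $\lambda^{-2}$. On the other hand, the integral of $\phi_j$ over an interval of length $t$ has variance
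\begin{equation}\label{eq:V}
V_j(t):=\int_\R S_j(u)\frac{2(1-\cos ut)}{u^2}\,du ,
\end{equation}
and $V_j(t)/t\to\infty$ for $j\in I$. The non-oscillating terms $A_{j,0}\phi_j(t)$ in \eqref{eq:U} therefore produce phases that blow up on the time scale $\lambda^{-2}$.

Matrices carry the Hilbert--Schmidt norm, and linear maps on matrices carry the induced norm. We write $\ad_XY=[X,Y]$ and $\Ad_gY=gYg^*$. Constants $K$ are independent of $\lambda$, of time and of the initial state.

\section{The main results}\label{sec:main}

Three objects enter the limit. The first is the finite part of the Davies generator. For $(j,\eps)\notin I\times\{0\}$ let
\begin{equation}\label{eq:Gamma}
\Gamma_j(\eps):=\lim_{\eta\downarrow0}\int_0^\infty C_j(s)e^{i\eps s-\eta s}\,ds .
\end{equation}
The limit exists by (L2), and $\Re\Gamma_j(\eps)=\pi S_j(\eps)$. For a matrix $A$ and $z\in\C$, put
\[
\calL[A,z]\rho:=2\Re z\,\Big(A\rho A^*-\tfrac12(A^*A\rho+\rho A^*A)\Big)-i\Im z\,[A^*A,\rho],
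\]
and define
\[
\calL:=\sum_{(j,\eps)\notin I\times\{0\}}\calL[A_{j,\eps},\Gamma_j(\eps)] .
\]
The second object is a projection. Let $\calG$ be the closure of the group generated by the $e^{itA_{j,0}}$, $j\in I$, $t\in\R$, and let $dg$ be its normalized Haar measure. We set
\[
P:=\int_\calG\Ad_g\,dg\qquad\text{and}\qquad\bL:=P\calL P .
\]
Thus $P$ is the orthogonal projection onto the matrices commuting with all $A_{j,0}$, $j\in I$.

The third object is a random rotation. For a family $x=(x_j)_{j\in I}$ of real, locally integrable functions, let $G_x(t,s)\in\calG$ solve
\begin{equation}\label{eq:G}
i\partial_tG_x(t,s)=\lambda\sum_{j\in I}x_j(t)A_{j,0}\,G_x(t,s),\qquad G_x(s,s)=1 .
\end{equation}
Let $\chi=(\chi_j)_{j\in I}$ be independent, real, centered, stationary Gaussian processes with covariances $\Re C_j$, taken in measurable versions. We define
\[
D_\lambda(t):=\E\big[\Ad_{G_\chi(t,0)}\big].
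\]

\begin{theorem}\label{th:main}
For every $T>0$ and every $\eta>0$,
\begin{equation}\label{eq:main}
\lim_{\lambda\to0}\ \sup_{0\leq t\leq T/\lambda^2}\big\|\Lambda_\lambda(t)-D_\lambda(t)e^{\lambda^2t\bL}\big\|=0
\end{equation}
and
\begin{equation}\label{eq:DP}
\lim_{\lambda\to0}\ \sup_{t\geq\eta/\lambda^2}\|D_\lambda(t)-P\|=0 .
\end{equation}
Assume in addition that there is a density matrix $\rho_\infty$ such that
\begin{equation}\label{eq:erg}
\lim_{\tau\to\infty}e^{\tau\bL}P\rho=\rho_\infty\qquad\text{for every density matrix }\rho .
\end{equation}
Then \eqref{eq:main} holds with the supremum taken over all $t\geq0$.
\end{theorem}

In particular, $\Lambda_\lambda(\tau/\lambda^2)\to e^{\tau\bL}P$ for each $\tau>0$. The limit on the relaxation scale is Markovian, however slowly the correlations decay. Its generator has the form known from quantum Zeno limits \cite{zeno}, although no strong coupling or measurement is present here. If the $A_{j,0}$, $j\in I$, are scalar, then $P$ and $D_\lambda$ are the identity and the Davies equation holds in its original form. The case $I=\emptyset$ is the known short-range theory.

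For thermal baths, \eqref{eq:erg} follows from the usual irreducibility condition \cite{spohn}, as shown in Appendix \ref{app:erg}.

\begin{proposition}\label{prop:erg}
Suppose that all baths have the form \eqref{eq:thermal} with the same $\beta$, and set $S_j(0)=\infty$ for $j\in I$. If only scalar matrices commute with all the $A_{j,\eps}$ for which $S_j(\eps)>0$, then \eqref{eq:erg} holds with $\rho_\infty=e^{-\beta H}/\tr e^{-\beta H}$.
\end{proposition}

The next result describes the initial layer for power-law spectra.

\begin{theorem}\label{th:layer}
Let $\gamma\in(0,1)$, and assume that $|u|^{1-\gamma}S_j(u)\to c_j\in[0,\infty)$ as $u\to0$, for each $j\in I$. Set
\[
t_\lambda:=\lambda^{-2/(2-\gamma)},\qquad v_j:=2c_j\int_\R(1-\cos x)|x|^{\gamma-3}\,dx .
\]
Then, for every $\tau\geq0$,
\[
\lim_{\lambda\to0}\Lambda_\lambda(\tau t_\lambda)=\E\big[\Ad_{\Theta(\tau)}\big],
\]
where $\Theta$ solves the Young equation
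\[
d\Theta=-i\sum_{j\in I}\sqrt{v_j}\,A_{j,0}\,\Theta\,dW_j,\qquad\Theta(0)=1,
\]
and the $W_j$ are independent standard fractional Brownian motions with Hurst index $1-\gamma/2$.
\end{theorem}

Let us apply these results to the spin-boson model
\[
H=\tfrac\Delta2\sigma_z,\qquad A=\cos\theta\,\sigma_z+\sin\theta\,\sigma_x,\qquad\Delta>0,\quad\sin\theta\neq0,
\]
with $J(\omega)=\omega^\gamma e^{-\omega/\omega_c}$ and $\gamma\in(0,1)$. Proposition \ref{prop:erg} applies, so the following statements hold up to errors that vanish uniformly in $t\geq0$. The populations relax to their Gibbs values at the golden rule rate
\[
2\pi\lambda^2\sin^2\theta\,J(\Delta)\coth(\beta\Delta/2).
\]
In the unbiased case $\cos\theta=0$, the whole density matrix follows the Davies equation. If $\cos\theta\neq0$, the coherence in the Schr\"odinger picture is
\[
e^{-i\Delta t}\exp\big(-2\lambda^2\cos^2\theta\,V(t)\big)\rho_{12}(0).
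\]
At $t=t_\lambda$ and $t=2t_\lambda$, the damping factor tends to some $q\in(0,1)$ and to $q^{2^{2-\gamma}}\neq q^2$, respectively. Hence no family of semigroups approximates the biased model uniformly in time.

For degenerate systems, $P$ also changes the rates. Take
\[
H=\Delta\big(|1\rangle\langle1|+|2\rangle\langle2|\big),\qquad A=|0\rangle\langle1|+|1\rangle\langle0|+\alpha\big(|1\rangle\langle2|+|2\rangle\langle1|\big),
\]
with one long-range bath and $\alpha\in\R\setminus\{0\}$. The state $|2\rangle$ is stationary for $\calL$. Under $e^{\tau\bL}P$ it is first mixed with $|1\rangle$, and the mixture then makes transitions to $|0\rangle$ at the rate $\pi S(\Delta)$, whatever the value of $\alpha$.

Finally, some decay of the correlations is necessary. If the field in the unbiased spin-boson model is replaced by a time-independent standard Gaussian variable $X$, the level splitting becomes $\sqrt{\Delta^2+4\lambda^2X^2}$. At time $\tau/\lambda^2$, the coherence in the interaction picture is then multiplied by a factor that tends to $(1+4i\tau/\Delta)^{-1/2}$, which is not exponential.

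\section{Random rotation analysis}\label{sec:rot}

The rotation \eqref{eq:G} is the counterpart of the random travel time in \cite{gomez}. When the $A_{j,0}$ commute, its law is explicit. If $\varphi$ and $\varphi'$ are joint eigenvectors, with eigenvalues $(\alpha_j)$ and $(\alpha_j')$, then
\[
D_\lambda(t)|\varphi\rangle\langle\varphi'|=\exp\Big(-\frac{\lambda^2}2\sum_{j\in I}(\alpha_j-\alpha_j')^2V_j(t)\Big)|\varphi\rangle\langle\varphi'| .
\]
In general we rely on the following result, proved in Appendix \ref{app:rot}.

\begin{proposition}\label{prop:rot}
Let $\varpi$ be a continuous finite-dimensional unitary representation of $\calG$, and let $P_\varpi$ be the orthogonal projection onto its invariant vectors. Let $x=(x_j)_{j\in I}$ be independent, real, centered, stationary Gaussian processes with integrable spectral densities.
\begin{enumerate}
\item If all these densities tend to $\infty$ at $0$, then for every $\eta>0$,
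\[
\lim_{\lambda\to0}\ \sup_{t\geq\eta/\lambda^2}\big\|\E\,\varpi(G_x(t,0))-P_\varpi\big\|=0 .
\]
\item Suppose that $x=x'+x''$, where $x'$ and $x''$ are independent families of the same kind and the covariances of $x'$ are integrable. Then for all $t\geq0$,
\[
\big\|\E\,\varpi(G_x(t,0))-\E\,\varpi(G_{x''}(t,0))\big\|\leq K\lambda^2t .
\]
\end{enumerate}
\end{proposition}

The first statement says that the rotation equidistributes before any relaxation has taken place. The second says that short-range noise has no effect during this initial stage.

\section{Bath decomposition}\label{sec:dec}

In this section the long-range part of each bath is replaced by a classical noise, without any approximation.

\subsection{Splitting of the spectrum}

Fix $S_*>0$; a lower bound on it will be imposed in Section \ref{sec:p1}. For $j\in I$, write $S_j=S_j^{\rm e}+S_j^{\rm o}$ with $S_j^{\rm e}$ even and $S_j^{\rm o}$ odd. The Fourier transform of $S_j^{\rm o}$ is $i\Im C_j$. By (L3), $S^{\rm o}_j$ belongs to $\mathbb A$, so it is continuous and vanishes at $0$. By (L1), we can choose $\delta>0$ such that $2\delta<|\eps|$ for all $\eps\in\calE\setminus\{0\}$, and
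\[
S_j^{\rm e}\geq S_*,\qquad|S_j^{\rm o}|\leq S_*\qquad\text{on }[-\delta,\delta].
\]
Let $\kappa$ be smooth and even, with values in $[0,1]$, supported in $[-\delta,\delta]$, and equal to $1$ near $0$. Define
\begin{equation}\label{eq:split}
S_j^c:=\kappa\,(S_j^{\rm e}-S_*),\qquad S_j^q:=(1-\kappa)S_j+\kappa\,(S_*+S_j^{\rm o}).
\end{equation}
Both functions are nonnegative and integrable, and their sum is $S_j$. The first is even, is supported in $[-\delta,\delta]$, and tends to $\infty$ at $0$. The second belongs to $\mathbb A$ by (L2) and (L3), and $S_j^q(0)=S_*$. For $j\notin I$ we put $S_j^q:=S_j$ and $S_j^c:=0$.

Superscripts $q$ and $c$ indicate objects built from these spectra. Thus $C_j^q\in L^1$ for every $j$, and $\Gamma_j^q(\eps)$ is defined for every $\eps$. For $\eps\in\calE\setminus\{0\}$,
\begin{equation}\label{eq:Gc}
\Gamma_j(\eps)=\Gamma_j^q(\eps)+\Gamma_j^c(\eps),\qquad\Gamma_j^c(\eps)=\int\frac{S_j^c(u)}{i(u-\eps)}\,du .
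\end{equation}
The coefficient $\Gamma_j^c(\eps)$ is purely imaginary and odd in $\eps$.

\subsection{The dynamics for a fixed noise}

Let $\xi=(\xi_j)_{j\in I}$ be independent, real, centered, stationary Gaussian processes with spectral densities $S_j^c$. These densities have compact support, so the paths are smooth. Set
\[
b(t):=\sum_{j\in I}\xi_j(t)A_j(t),
\]
and let $U^\xi(t,s)$ be the propagator of
\[
\lambda\Big(b(t)+\sum_{j=1}^nA_j(t)\phi_j^q(t)\Big).
\]
Given an initial density matrix $\rho_0$, let $\rho^\xi(t)$ be the reduced state obtained from $U^\xi$. It is a random density matrix.

\begin{lemma}\label{lem:split}
We have $\Lambda_\lambda(t)\rho_0=\E[\rho^\xi(t)]$.
\end{lemma}

\begin{proof}
Put $\xi_j=0$ for $j\notin I$. Under the state $\E\langle\Omega,\cdot\,\Omega\rangle$, the fields $\phi_j^q+\xi_j$ obey Wick's rule with two-point function $C_j^q+C_j^c=C_j$. Hence the Dyson expansions of the two sides agree term by term. By Wick's rule again, the term of order $m$ in $U^\xi(t,0)(\varphi\otimes\Omega)$, $\|\varphi\|=1$, has root mean square norm at most $(Kt)^m\sqrt{(2m-1)!!}/m!$. This is summable, so the expectation and the sums can be exchanged.
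\end{proof}

\section{The compensated state}\label{sec:comp}

We separate the non-oscillating part of $b$ by writing $b=b_0+b_1$, with
\[
b_0(t):=\sum_{j\in I}\xi_j(t)A_{j,0},\qquad b_1(t):=\sum_{j\in I}\sum_{\eps\neq0}e^{-i\eps t}\xi_j(t)A_{j,\eps}.
\]
The term $\lambda b_0$ generates $\calU(t,s):=\Ad_{G_\xi(t,s)}$, and we observe $\rho^\xi$ in the frame that rotates with it. The effective generator in this frame is
\begin{equation}\label{eq:Lnat}
\calL^\natural:=\int_\calG\Ad_g^{-1}\,\calL_*\,\Ad_g\,dg,\qquad\text{where}\qquad\calL_*:=\calL+\sum_{j\in I}\calL[A_{j,0},\Gamma_j^q(0)].
\end{equation}

\begin{theorem}\label{th:quenched}
For every $T>0$,
\[
\lim_{\lambda\to0}\ \sup_{t_0\geq0}\ \sup_{0\leq t\leq T/\lambda^2}\E\big\|\rho^\xi(t_0+t)-\calU(t_0+t,t_0)\,e^{\lambda^2t\calL^\natural}\rho^\xi(t_0)\big\|=0,
\]
uniformly in the initial density matrix $\rho_0$.
\end{theorem}

In the rotating frame the relaxation is therefore deterministic, like the pulse deformation in \cite{gomez}. The uniformity in $t_0$ is what gives access to arbitrarily long times. We postpone the proof to Section \ref{sec:p3} and first deduce the main results.

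\section{The reduced dynamics and proof of Theorem \ref{th:main}}\label{sec:p1}

Put $D_\lambda^c(t):=\E[\calU(t,0)]$. The spectral densities $S_j^{\rm e}$ of $\chi$ and $S_j^c$ of $\xi$ tend to $\infty$ at $0$. The first part of Proposition \ref{prop:rot}, with $\varpi=\Ad$, gives \eqref{eq:DP} and the same statement for $D^c_\lambda$. Moreover, $\chi_j$ has the law of $\xi_j$ plus an independent process with the integrable covariance $\Re C_j^q$. The second part then gives
\begin{equation}\label{eq:DD}
\|D_\lambda(t)-D_\lambda^c(t)\|\leq K\lambda^2t .
\end{equation}
The terms added to $\calL$ in \eqref{eq:Lnat} vanish on the range of $P$. Since $P\Ad_g=\Ad_gP=P$, we have
\begin{equation}\label{eq:PL}
P\calL^\natural=\calL^\natural P=P\calL_*P=\bL,\qquad\text{and so}\qquad Pe^{\tau\calL^\natural}=Pe^{\tau\bL}=e^{\tau\bL}P .
\end{equation}

By Lemma \ref{lem:split} and Theorem \ref{th:quenched} with $t_0=0$,
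\[
\sup_{0\leq t\leq T/\lambda^2}\big\|\Lambda_\lambda(t)-D_\lambda^c(t)e^{\lambda^2t\calL^\natural}\big\|\longrightarrow0 .
\]
It remains to compare $D_\lambda^c(t)e^{\lambda^2t\calL^\natural}$ with $D_\lambda(t)e^{\lambda^2t\bL}$. For $\lambda^2t\leq\eta\leq1$, the difference is at most $K\eta$ by \eqref{eq:DD}. For $\eta\leq\lambda^2t\leq T$, both $D_\lambda^c$ and $D_\lambda$ tend to $P$ uniformly, and the difference tends to $0$ by \eqref{eq:PL}. Letting $\eta\to0$ proves \eqref{eq:main}.

Now assume \eqref{eq:erg}. There is $c_0>0$ such that $\sum_{j\in I}\|[A_{j,0},X]\|^2\geq c_0\|X\|^2$ whenever $PX=0$. Furthermore,
\[
\calL[A_{j,0},\Gamma_j^q(0)]=-\pi S_*\ad_{A_{j,0}}^2-i\Im\Gamma_j^q(0)\,\ad_{A_{j,0}^2},
\]
and the last term is skew-adjoint. The kernel of $P$ is invariant under the unitary maps $\Ad_g$, so
\[
\Re\langle X,\calL^\natural X\rangle\leq(\|\calL\|-\pi c_0S_*)\|X\|^2\qquad\text{if }PX=0 .
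\]
As $\calL$ does not depend on $S_*$, we may choose $S_*>\|\calL\|/(\pi c_0)$. Then $e^{\tau\calL^\natural}(1-P)\to0$. Together with \eqref{eq:PL} and \eqref{eq:erg}, this shows that $e^{\tau\calL^\natural}\rho\to\rho_\infty$, uniformly over density matrices.

Given $\eta>0$, choose $T$ such that $e^{\tau\calL^\natural}\rho$ and $e^{\tau\bL}P\rho$ are within $\eta$ of $\rho_\infty$ for all $\tau\geq T$ and all density matrices $\rho$. For $t\geq T/\lambda^2$, apply Theorem \ref{th:quenched} on the interval $[t-T/\lambda^2,t]$. Since $\rho_\infty=P\rho_\infty$ is fixed by the isometries $\calU$, we obtain
\[
\|\Lambda_\lambda(t)\rho_0-\rho_\infty\|\leq\E\|\rho^\xi(t)-\rho_\infty\|\leq\eta+o(1),
\]
uniformly in $t\geq T/\lambda^2$. The maps $e^{\tau\bL}=e^{\tau\bL}P+1-P$ are uniformly bounded, so \eqref{eq:DP} gives the same bound for $D_\lambda(t)e^{\lambda^2t\bL}\rho_0-\rho_\infty$. Times $t\leq T/\lambda^2$ are covered by \eqref{eq:main}, and $\eta$ is arbitrary. This proves Theorem \ref{th:main}.

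\section{Proof of Theorem \ref{th:layer}}\label{sec:p2}

Since $\lambda^2t_\lambda\to0$, Theorem \ref{th:main} reduces the problem to finding the limit of $D_\lambda(\tau t_\lambda)$. The processes
\[
Z_j^\lambda(\tau):=\lambda\int_0^{\tau t_\lambda}\chi_j(s)\,ds
\]
are independent and Gaussian, with stationary increments and variance $\lambda^2V_j(\tau t_\lambda)$.

Split the integral \eqref{eq:V} at a small fixed value of $|u|$. The outer part is at most $K\min(t^2,1)$. In the inner part, use $S_j(u)\leq K|u|^{\gamma-1}$, the change of variable $x=ut$, and dominated convergence. This yields
\[
V_j(t)\leq Kt^{2-\gamma}\quad\text{for all }t>0,\qquad\lim_{t\to\infty}t^{\gamma-2}V_j(t)=v_j .
\]
As $\lambda^2t_\lambda^{2-\gamma}=1$, the finite-dimensional laws of $(Z_j^\lambda)_j$ converge to those of $(\sqrt{v_j}W_j)_j$. By Gaussian moment bounds and Kolmogorov's criterion, the convergence holds in law in the H\"older space $C^h$ on any compact interval, for every $h<1-\gamma/2$.

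Choose $h>1/2$. The solution of a linear Young equation depends continuously on the driving path in $C^h$ \cite{fv}. The path $\tau\mapsto G_\chi(\tau t_\lambda,0)$ solves $dG=-i\sum_jA_{j,0}G\,dZ_j^\lambda$, and therefore converges in law to $\Theta$. These matrices are unitary, so the expectations of $\Ad$ converge as well.

\section{Proof of Theorem \ref{th:quenched}}\label{sec:p3}

The proof has four steps. We eliminate the short-range fields, remove the oscillating noise $b_1$ with a corrector, average the resulting coefficients in the rotating frame, and integrate. We write $\rho$ and $U$ for $\rho^\xi$ and $U^\xi$. The symbol $\|\cdot\|_p$ denotes the $L^p$ norm with respect to the law of $\xi$.

\subsection{Elimination of the short-range fields}

Define
\[
F_j(t):=\int_0^\infty C_j^q(s)A_j(t-s)\,ds=\sum_\eps e^{-i\eps t}\Gamma_j^q(\eps)A_{j,\eps},
\]
and the Redfield generator
\[
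\calR(t)X:=-\sum_{j=1}^n\big[A_j(t),F_j(t)X-XF_j(t)^*\big].
\]
It is a trigonometric polynomial in $t$, with constant term $\sum_{j,\eps}\calL[A_{j,\eps},\Gamma_j^q(\eps)]$. The next lemma is a Born--Markov estimate of the type given in \cite{nr}, adapted to the unbounded random drive $b$.

\begin{lemma}\label{lem:red}
For every realization of $\xi$,
\begin{equation}\label{eq:red}
\dot\rho=-i\lambda[b,\rho]+\lambda^2\big(\calR(t)\rho+r(t)\big),
\end{equation}
where $\|r(t)\|\leq K$. Moreover, for every $T>0$,
\begin{equation}\label{eq:r}
\lim_{\lambda\to0}\ \sup_{t_0\geq0}\ \lambda^2\int_{t_0}^{t_0+T/\lambda^2}\E\|r(t)\|\,dt=0 .
\end{equation}
\end{lemma}

\begin{proof}
By convexity we may take $\rho_0=|\varphi\rangle\langle\varphi|$. Let $\psi(t):=U(t,0)(\varphi\otimes\Omega)$ and $a_j(t):=a(f^q_{j,t})$. Differentiate $s\mapsto U(t,s)a_j(t)\psi(s)$, and use
\[
[\phi^q_{j'}(s),a_j(t)]=-\delta_{jj'}C_j^q(t-s),\qquad a_j(t)\Omega=0 .
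\]
This gives
\begin{equation}\label{eq:pull}
a_j(t)\psi(t)=-i\lambda\int_0^tC_j^q(t-s)\,U(t,s)A_j(s)\psi(s)\,ds .
\end{equation}
Hence $\|a_j(t)\psi(t)\|\leq K\lambda$ for all $t\geq0$. From $\|a^*(f)\psi\|^2=\|a(f)\psi\|^2+\|f\|^2$ we deduce $\|\phi_j^q(t)\psi(t)\|\leq K$.

For fixed $s\le t$, we have
\[
\frac{d}{ds'}U(t,s')A_j(s)\psi(s')=i\lambda U(t,s')\Big([b(s'),A_j(s)]+\sum_{j'}[A_{j'}(s'),A_j(s)]\phi^q_{j'}(s')\Big)\psi(s').
\]
Integrating over $s'\in[s,t]$, and using also the trivial bound, we find
\[
\|U(t,s)A_j(s)\psi(s)-A_j(s)\psi(t)\|\leq K\min\Big(1,\lambda\int_s^t(1+\|b\|)\Big).
\]
Thus \eqref{eq:pull} reads $a_j(t)\psi(t)=-i\lambda\big(F_j(t)\psi(t)+w_j(t)\big)$, with
\[
\|w_j(t)\|\leq K\int_0^t|C_j^q(s)|\min\Big(1,\lambda\int_{t-s}^t(1+\|b\|)\Big)ds+K\int_t^\infty|C_j^q(s)|\,ds .
\]
For any matrix $X$,
\[
\frac d{dt}\langle\psi,X\psi\rangle=i\lambda\langle\psi,[b,X]\psi\rangle+i\lambda\sum_j\Big(\langle\psi,[A_j(t),X]a_j(t)\psi\rangle+\langle a_j(t)\psi,[A_j(t),X]\psi\rangle\Big).
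\]
Substituting the expression for $a_j(t)\psi(t)$ gives \eqref{eq:red}, with $\|r\|\leq K\sum_j\|w_j\|\leq K$. Since $\E\|b(t)\|\leq K$, Jensen's inequality yields
\[
\E\|r(t)\|\leq K\sum_j\Big(\int_0^\infty|C_j^q(s)|\min(1,\lambda s)\,ds+\int_t^\infty|C_j^q(s)|\,ds\Big).
\]
The first integral tends to $0$ with $\lambda$, and the second decreases to $0$ as $t\to\infty$. This proves \eqref{eq:r}.
\end{proof}

\subsection{The corrector}

Write $\xi_j(t)=\int e^{iut}\hat\xi_j(du)$. For $\eps\in\calE\setminus\{0\}$, define
\[
\zeta_{j,\eps}(t):=\int\frac{e^{iut}}{i(u-\eps)}\,\hat\xi_j(du),\qquad k(t):=\sum_{j\in I}\sum_{\eps\neq0}e^{-i\eps t}\zeta_{j,\eps}(t)A_{j,\eps}.
\]
The denominator is bounded away from $0$ on the support of $S_j^c$. Hence the $\zeta_{j,\eps}$ are smooth stationary Gaussian processes, whatever the strength of the singularity at $u=0$. This is where the oscillation makes up for the lack of integrability. By construction and by \eqref{eq:Gc},
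\[
\dot k=b_1,\qquad\E[\zeta_{j,\eps}(t)\xi_{j'}(t)]=\delta_{jj'}\Gamma_j^c(\eps).
\]
The perturbed state $\tilde\rho:=\rho+i\lambda[k,\rho]$ satisfies, by \eqref{eq:red},
\begin{equation}\label{eq:tilde}
\dot{\tilde\rho}=-i\lambda[b_0,\tilde\rho]+\lambda^2\calQ(t)\rho+\lambda^2r+i\lambda^3[k,\calR\rho+r],
\end{equation}
where
\[
\calQ(t):=\calR(t)+\ad_{k(t)}\ad_{b(t)}-\ad_{b_0(t)}\ad_{k(t)} .
\]
All moments of $b(t)$, $b_0(t)$, $k(t)$ and $\calQ(t)$ are bounded uniformly in $t$.

Fix $t_0\geq0$, and set
\[
\sigma(t):=\calU(t,t_0)^{-1}\tilde\rho(t),\qquad\calM(t):=\calU(t,t_0)^{-1}\calQ(t)\,\calU(t,t_0).
\]
The change of frame cancels the first term of \eqref{eq:tilde}. Writing $\rho=\tilde\rho-i\lambda[k,\rho]$ in the second term, we obtain
\begin{equation}\label{eq:sigma}
\dot\sigma=\lambda^2\big(\calM(t)\sigma+\tilde r(t)\big),\qquad\E\|\tilde r(t)\|\leq\E\|r(t)\|+K\lambda .
\end{equation}
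Since $\rho$ and $r$ are bounded, the definition of $\sigma$ and \eqref{eq:tilde} also give
\begin{equation}\label{eq:slow}
\|\sigma(t)\|_2\leq K,\qquad\|\dot\sigma(t)\|_2\leq K\lambda^2 .
\end{equation}

\subsection{Averaging}

\begin{lemma}\label{lem:avg}
Let $\eta>0$ and $\ell:=\eta/\lambda^2$. Then
\[
\lim_{\lambda\to0}\ \sup_{t_1\geq t_0\geq0}\Big\|\frac1\ell\int_{t_1}^{t_1+\ell}\big(\calM(s)-\calL^\natural\big)\,ds\Big\|_2=0 .
\]
\end{lemma}

\begin{proof}
We abbreviate $\calU(s,t_0)$ to $\calU(s)$ and write
\begin{equation}\label{eq:two}
\calM-\calL^\natural=\calU^{-1}(\calQ-\calL_*)\,\calU+\big(\calU^{-1}\calL_*\,\calU-\calL^\natural\big).
\end{equation}

For the first term, observe that $\E\calQ(t)$ is a trigonometric polynomial. The product $\ad_{b_0}\ad_k$ does not contribute to its constant term. Since $\Gamma_j^c$ is odd and purely imaginary, $\ad_k\ad_b$ contributes
\[
\sum_{j\in I}\sum_{\eps\neq0}\Gamma_j^c(\eps)\ad_{A_{j,\eps}}\ad_{A_{j,-\eps}}
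=-\sum_{j\in I}\sum_{\eps\neq0}\Gamma_j^c(\eps)\ad_{A_{j,\eps}^*A_{j,\eps}}
=\sum_{j\in I}\sum_{\eps\neq0}\calL[A_{j,\eps},\Gamma_j^c(\eps)].
\]
Adding the constant term of $\calR$ and using \eqref{eq:Gc}, we find that the constant term of $\E\calQ$ is $\calL_*$.

The entries of $\calQ(t)-\calL_*$ are therefore finite linear combinations of functions $e^{i\nu t}$ with $\nu\neq0$, and of processes
\[
e^{i\nu t}\big(\zeta_{j,\eps}(t)\xi_{j'}(t)-\E[\zeta_{j,\eps}(t)\xi_{j'}(t)]\big),\qquad\nu\in\R .
\]
By Wick's rule, the covariance of the stationary factor is a sum of products of Fourier transforms of integrable functions. It tends to $0$ at infinity, and consequently
\[
\mu(L):=\sup_{t}\Big\|\frac1L\int_t^{t+L}(\calQ(s)-\calL_*)\,ds\Big\|_2\longrightarrow0\qquad\text{as }L\to\infty .
\]
Cut $[t_1,t_1+\ell]$ into intervals of fixed length $L$ and a remainder, and freeze the unitary map $\calU$ on each interval. We have $\|\calU(s)-\calU(s')\|_4\leq K\lambda|s-s'|$. Thus the time average of the first term of \eqref{eq:two} has $L^2$ norm at most
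\[
\mu(L)+K\lambda L+KL/\ell .
\]
Let $\lambda\to0$ and then $L\to\infty$.

For the second term, consider the representation $\varpi(g)\mathcal K:=\Ad_g\mathcal K\Ad_g^{-1}$ on linear maps $\mathcal K$ of matrices. It is unitary for the Hilbert--Schmidt inner product on such maps, whose norm we use in the next display. By \eqref{eq:Lnat}, $v:=\calL_*-\calL^\natural$ satisfies $P_\varpi v=0$, and the second term of \eqref{eq:two} equals $\varpi(G_\xi(s,t_0))^{-1}v$. Now $G_\xi(s,t_0)G_\xi(s',t_0)^{-1}=G_\xi(s,s')$ has the law of $G_\xi(s-s',0)$. Therefore
\[
\E\Big\|\frac1\ell\int_{t_1}^{t_1+\ell}\varpi(G_\xi(s,t_0))^{-1}v\,ds\Big\|^2
\leq\frac2\ell\int_0^\ell\big|\langle v,\E\,\varpi(G_\xi(s,0))\,v\rangle\big|\,ds .
\]
The integrand is bounded. By the first part of Proposition \ref{prop:rot}, it tends to $0$ at $s=\eta'/\lambda^2$ for each $\eta'>0$. Dominated convergence finishes the proof.
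\end{proof}

\subsection{Identification of the limit}

For $0\leq t\leq T/\lambda^2$, Duhamel's formula applied to \eqref{eq:sigma} gives
\[
\sigma(t_0+t)-e^{\lambda^2t\calL^\natural}\sigma(t_0)=\lambda^2\int_{t_0}^{t_0+t}e^{\lambda^2(t_0+t-s)\calL^\natural}\Big[\big(\calM(s)-\calL^\natural\big)\sigma(s)+\tilde r(s)\Big]ds .
\]
By \eqref{eq:r}, the contribution of $\tilde r$ tends to $0$ in $L^1$, uniformly in $t_0$ and $t$.

For the other term, cut the range of integration into at most $T/\eta$ intervals of length $\eta/\lambda^2$ and one shorter interval. On each full interval, replace the exponential and $\sigma(s)$ by their values at the left endpoint. By \eqref{eq:slow} and the Cauchy--Schwarz inequality, these replacements and the shorter interval contribute at most $K_T\eta$ in $L^1$, where $K_T$ depends on $T$ but not on $\eta$. What remains tends to $0$ in $L^1$, by Lemma \ref{lem:avg}, \eqref{eq:slow} and the Cauchy--Schwarz inequality. Since $\eta$ is arbitrary,
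\[
\sup_{t_0\geq0}\ \sup_{0\leq t\leq T/\lambda^2}\E\big\|\sigma(t_0+t)-e^{\lambda^2t\calL^\natural}\sigma(t_0)\big\|\longrightarrow0 .
\]
Finally, $\sigma(t_0)=\tilde\rho(t_0)$, the maps $\calU$ are isometries, and $\E\|\tilde\rho(t)-\rho(t)\|\leq K\lambda$ for all $t$. Theorem \ref{th:quenched} follows.

\section*{Conclusion}

Integrability of the bath correlations is not needed for a Markovian weak-coupling limit. A divergence of the spectrum at frequency zero produces a fast random rotation inside the eigenspaces of the system Hamiltonian. This rotation destroys some coherences in a non-Markovian initial layer and averages the golden rule generator, after which the system follows the semigroup generated by $P\calL P$. When that semigroup is ergodic, the description holds uniformly over all times.

The theorems give no convergence rate, as is to be expected when no decay rate is assumed. Finding the sharp rate for the power laws \eqref{eq:power} remains open. We have also restricted attention to independent Gaussian baths. Cross-correlated singular baths, and the non-Gaussian noise produced by two-level fluctuators, are not covered.

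\appendix

\section{Proof of Proposition \ref{prop:erg}}\label{app:erg}

Let $\rho_\beta:=e^{-\beta H}/\tr e^{-\beta H}$. The relations $A_{j,\eps}\rho_\beta=e^{-\beta\eps}\rho_\beta A_{j,\eps}$ and $S_j(-\eps)=e^{-\beta\eps}S_j(\eps)$ give $\calL\rho_\beta=0$. The elements of $\calG$ commute with $H$. Hence $P\rho_\beta=\rho_\beta$, and $P$ is an orthogonal projection for the inner product $\langle X,Y\rangle_\beta:=\tr(\rho_\beta X^*Y)$.

Let $\calL^\dagger$ be the dual of $\calL$ for the trace pairing; the map $P$ is its own dual. We have
\[
\calL^\dagger(X^*X)-X^*\calL^\dagger X-(\calL^\dagger X)^*X=2\pi\sum_{(j,\eps)\notin I\times\{0\}}S_j(\eps)[A_{j,\eps},X]^*[A_{j,\eps},X].
\]
Taking the expectation in $\rho_\beta$, we obtain for $X=PX$
\[
\Re\langle X,P\calL^\dagger PX\rangle_\beta=-\pi\sum_{(j,\eps)\notin I\times\{0\}}S_j(\eps)\,\|[A_{j,\eps},X]\|_\beta^2 .
\]
Such an $X$ already commutes with the $A_{j,0}$, $j\in I$. By hypothesis, the right-hand side thus vanishes only if $X$ is scalar. It is negative definite on the subspace
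\[
\{X:\ PX=X,\ \tr(\rho_\beta X)=0\},
\]
which is invariant under $P\calL^\dagger P$. Since $P\calL^\dagger P1=0$, it follows that $e^{\tau P\calL^\dagger P}PX\to\tr(\rho_\beta X)1$ for every $X$. This is the dual form of \eqref{eq:erg}.

\section{Proof of Proposition \ref{prop:rot}}\label{app:rot}

Define Hermitian operators $Y_j$ by $\varpi(e^{-itA_{j,0}})=e^{-itY_j}$. For a unit vector $v$, the path $y(t):=\varpi(G_x(t,0))v$ solves $\dot y=-i\lambda\sum_jx_jY_jy$.

Suppose that $x=x'+x''$ as in the second statement. Let $K_j$ be the covariance of $x_j'$, let $\E'$ be the conditional expectation given $x''$, and put $\bar y:=\E'y$. The derivative of $y(t)$ with respect to $x_j'(s)$, for $s\leq t$, is $-i\lambda\varpi(G_x(t,s))Y_jy(s)$, which is bounded. Gaussian integration by parts (the Furutsu--Novikov formula) therefore gives, for almost every $t$,
\begin{equation}\label{eq:nov}
\dot{\bar y}=-i\lambda\sum_jx_j''Y_j\bar y-\lambda^2\sum_jY_j\int_0^tK_j(t-s)\,\E'\big[\varpi(G_x(t,s))Y_jy(s)\big]\,ds .
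\end{equation}
The last term is bounded by $K\lambda^2$, and the first generates the unitary propagator $\varpi(G_{x''})$. The second statement follows from Duhamel's formula.

We turn to the first statement. The invariant vectors form the common kernel of the $Y_j$. We may restrict $\varpi$ to their orthogonal complement, on which $\sum_jY_j^2\geq c$ for some $c>0$.

Let $M>0$. Since the spectral densities of $x$ tend to $\infty$ at $0$, there is an even nonnegative $\kappa_M\in C_c^\infty(\R)$, with $\kappa_M(0)=M$, that lies below all of them. We can therefore realize $x$ as $x'+x''$, where each $x_j'$ has spectral density $\kappa_M$. Its covariance $K_j$ is then a Schwartz function, with $\int_0^\infty K_j=\pi M$. Moreover,
\[
\E\big\|\varpi(G_x(t,s))Y_jy(s)-Y_jy(t)\big\|\leq2\|Y_j\|\,\E\big\|\varpi(G_x(t,s))-1\big\|\leq K\lambda(t-s).
\]
Thus \eqref{eq:nov} becomes
\[
\dot{\bar y}=\Big(-i\lambda\sum_jx_j''Y_j-\pi M\lambda^2\sum_jY_j^2\Big)\bar y+\lambda^2r_M(t),\qquad\E\|r_M(t)\|\leq K_M\big(\lambda+(1+t)^{-2}\big),
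\]
where $K_M$ denotes a constant depending on $M$. The first operator in the parentheses is skew-adjoint. Hence, whatever $x''$ is, the propagator of the homogeneous equation between times $s$ and $t$ has norm at most $e^{-\pi cM\lambda^2(t-s)}$. For $t\geq\eta/\lambda^2$, we conclude that
\[
\|\E y(t)\|\leq e^{-\pi cM\eta}+K_M\lambda^2\int_0^te^{-\pi cM\lambda^2(t-s)}\big(\lambda+(1+s)^{-2}\big)\,ds\leq e^{-\pi cM\eta}+K_M'\lambda .
\]
Letting $\lambda\to0$ and then $M\to\infty$ completes the proof.

\end{document}
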